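\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dv}{\mathit{dv}}
\newcommand{\last}{\mathit{last}}
\newcommand{\CTD}{\mathit{CTD}}
\newcommand{\Apply}{\mathit{Apply}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\RL}{\mathrel{\mathcal{R}^\dagger}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\Ar}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\To}{\Longrightarrow}
\newcommand{\rew}{\sqsubseteq_{\rm reward}}
\newcommand{\as}{\sqsubseteq_{\rm as}}

\title{Reward Testing for Probabilistic Processes with Divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

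\begin{document}
\maketitle

\begin{abstract}
Reward testing yields the coarsest precongruence that preserves the linear time properties of nondeterministic processes. This paper establishes the corresponding result for arbitrary probabilistic automata, and characterises the preorder explicitly. For finitely branching processes, with any number of states and any form of divergence, it is a simulation preorder. A single infinitely branching state can destroy this property. For finite-state specifications the preorder equals the real-reward testing preorder of Deng, van Glabbeek, Hennessy and Morgan, which had been characterised only in the absence of divergence. Finally, the coarsest precongruence that preserves the almost-sure $\omega$-regular properties of finite processes is shown to be EXPTIME-complete.
\end{abstract}

\section*{Introduction}

A refinement $P\sqsubseteq Q$ should guarantee that the specification $P$ can be replaced by the implementation $Q$, in any environment, without losing a property that matters. For nondeterministic processes, van Glabbeek \cite{vG19} showed that tests with positive and negative rewards achieve this for all linear time properties. These include \emph{conditional liveness properties}, such as ``if $c$ happens then $g$ will follow'', which the may and must testing of De Nicola \& Hennessy \cite{DH84} miss.

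Rewards were invented for testing \emph{probabilistic} processes \cite{JHW94}, and for these the question has remained open. Deng, van Glabbeek, Hennessy \& Morgan \cite{DGHM14} proved that negative rewards add nothing to must testing of finite-state processes without divergence, and that they do add something when divergence is possible. As observed in \cite{vG19}, they did not characterise the resulting preorder.

To see what is at stake, let $P$ be a process that can idle in a $\tau$-loop, or charge a fee $c$ and then deliver a good $g$ with probability $0.9$. Let $Q$ have one more option: charging the fee and delivering with probability $0.1$. Probabilistic may and must testing identify these processes. So does any semantics that forgets the probabilities. Yet only $P$ guarantees that
\begin{quote}\it
given that the fee is paid, the good arrives with probability at least $0.9$.
\end{quote}
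A test that charges $9$ for $c$ and pays $10$ for $g$ sees the difference. Its expected reward is always $0$ for $P$, and can be $-8$ for $Q$.

This paper determines what reward tests observe of probabilistic processes.
\begin{itemize}
\item For arbitrary processes, reward testing is the coarsest precongruence that preserves all probabilistic linear time properties. It holds exactly when every countable set of moves of $Q$ can be simulated by $P$ (Theorem~\ref{thm:general}).
\item For finitely branching processes one simulation suffices, and all it needs to record about divergence is one number per state (Theorem~\ref{thm:local}).
\item With infinite branching the preorder is not a simulation, even on countable processes (Theorem~\ref{thm:counter}).
\item For image-finite specifications, the expected rewards of finite tests already determine the preorder, and so do the probabilities of conditional liveness properties. This characterises the preorder of \cite{DGHM14} (Theorem~\ref{thm:expected}).
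\item If only properties holding with probability $1$ are to be preserved, in finite contexts, the resulting precongruence on finite processes is decidable and EXPTIME-complete (Theorem~\ref{thm:as}).
\end{itemize}

\section{General setting}

Fix an infinite set $A$ of \emph{visible actions}, and let $\Act:=A\cup\{\tau\}$. A \emph{subdistribution} over a set $S$ is a function $\Delta:S\to[0,1]$ of mass $|\Delta|:=\sum_s\Delta(s)\le 1$. It is a \emph{distribution} if $|\Delta|=1$. Its support $\supp\,\Delta$ is countable. We identify $s\in S$ with the point distribution on $s$.

A \emph{process} consists of a set of states, a set of \emph{transitions} $s\ar{\alpha}\Delta$ with $\alpha\in\Act$ and $\Delta$ a distribution over states, and an initial distribution. One letter denotes both the process and its initial distribution. Any other distribution over its states is a process too. A process is \emph{countable}, or \emph{finite}, if it has countably, or finitely, many states and transitions. It is \emph{finitely branching} if each state has finitely many transitions. Throughout, $s$ and $\Delta$ belong to the implementation $Q$, and $u$ and $\Theta$ to the specification $P$.

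A \emph{path} is an alternating sequence of states and transitions, in which each transition leaves the preceding state and has the next state in the support of its target. Its \emph{trace} is its sequence of visible labels. A \emph{scheduler} maps each finite path to a subdistribution over the transitions of its last state; with the missing probability it \emph{stops}. Together with an initial distribution it generates a random path, called a \emph{run}. Only countably many finite paths have positive probability. A scheduler is \emph{complete} if it stops only in states without transitions.

We often describe a run by a procedure that uses private memory and private discrete coins. This is harmless, provided that after each transition the next state is drawn afresh from its target. The conditional probabilities of the next transition, given the path so far, then form a scheduler that generates the same run. In particular, the remainder of a run, conditioned on an event in its past, is again a run.

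\begin{definition}
Let $\Theta$ be a distribution.
\begin{itemize}
\item $\Theta\To\Theta'$ if some scheduler that selects only $\tau$-transitions, started in $\Theta$, stops in each state $u$ with probability $\Theta'(u)$. This is a \emph{derivation}, and $\Theta'$ a \emph{derivative}. The run diverges with probability $1-|\Theta'|$.
\item $\Theta\Ar{\tau}\Theta'$ if $\Theta\To\Theta'$ and $|\Theta'|=1$.
\item $\Theta\Ar{a}\Theta'$, for $a\in A$, if some scheduler started in $\Theta$ almost surely stops after a path with trace $a$, and the final state has law $\Theta'$.
\item A state \emph{refuses} $X\subseteq A$ if it has no transition with a label in $X\cup\{\tau\}$. The distribution $\Theta$ \emph{may refuse} $X$ if it has a derivative, of any mass, whose support consists of states refusing $X$.
\item $\dv(u):=\sup\{1-|\Theta'| \mid u\To\Theta'\}$ is the \emph{divergence value} of $u$, and $\dv(\Theta):=\sum_u\Theta(u)\,\dv(u)$.
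\end{itemize}
\end{definition}

\section{Reward testing for probabilistic processes}

\begin{definition}
A \emph{context} $C$ is defined like a process, except that each transition is labelled with an \emph{input} $i\in A\cup\{\bullet\}$ and an \emph{output} $o\in\Act$. A transition with input $\bullet$ is \emph{autonomous}. The process $C[P]$ has states $(t,u)$, with $t$ a state of $C$ and $u$ a state of $P$. Its initial distribution is $C\times P$, and its transitions are given by
\[
\frac{t\ar{\bullet,o}\Gamma}{(t,u)\ar{o}\Gamma\times u}
\qquad
\frac{t\ar{a,o}\Gamma\quad u\ar{a}\Theta}{(t,u)\ar{o}\Gamma\times\Theta}
\qquad
\frac{u\ar{\tau}\Theta}{(t,u)\ar{\tau}t\times\Theta}\;.
\]
\end{definition}
Transitions with different proofs are kept apart, so each path of $C[P]$ projects to a path of $C$ and a path of $P$. The former determines the trace.

\begin{definition}
A \emph{reward test} $T$ is a context with a real number $r(t)$ attached to each state $t$. A path of $T$ through the states $t_0,t_1,\dots$ earns the reward $\sum_n r(t_n)$ if it is finite, and $\liminf_n\sum_{k\le n}r(t_k)$ otherwise. Let $\Apply(T,P)$ be the set of laws of the reward under the complete schedulers of $T[P]$.

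Laws on $[-\infty,\infty]$ are ordered by stochastic dominance: $\nu\le\mu$ if $\nu([x,\infty])\le\mu([x,\infty])$ for all $x$. Write $P\rew Q$ if for each reward test $T$ and each $\mu\in\Apply(T,Q)$ there is a $\nu\in\Apply(T,P)$ with $\nu\le\mu$.
\end{definition}
This is the must-testing scenario used in \cite{vG19}, with a distribution of rewards as the outcome of a test. On point distributions the order is the one used there. Section~\ref{sec:expected} treats the variant that compares expected rewards only.

\begin{definition}
Let $\CTD(P)$ be the set of \emph{complete trace distributions} of $P$: the laws of its finite or infinite trace under complete schedulers. A \emph{probabilistic linear time property} is any set of such laws. The process $P$ satisfies it if it contains $\CTD(P)$.
\end{definition}
Examples are bounds on the probability of a temporal formula, and bounds on conditional probabilities such as the one in the introduction.

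\section{Characterising reward testing}

Let $\R$ relate states of $Q$ to distributions over states of $P$. Write $\Delta\RL\Theta$ if $\Delta=\sum_j p_j s_j$ and $\Theta=\sum_j p_j\Theta_j$, for a countable family with $p_j>0$ and $s_j\R\Theta_j$. This implies $|\Delta|=|\Theta|$.

\begin{definition}
A \emph{move} of a state $s$ is of one of three kinds. The table says when $\R$ \emph{answers} it at $\Theta$.
\begin{center}
\begin{tabular}{ll}
a transition $s\ar{a}\Delta$ with $a\in A$ & $\Theta\Ar{a}\Theta'$ for some $\Theta'$ with $\Delta\RL\Theta'$\\
a derivation $s\To\Delta$ & $\Theta\To\Theta'$ for some $\Theta'$ with $\Delta\RL\Theta'$\\
a pair $(s,X)$ such that $s$ refuses $X$ & $\Theta$ may refuse $X$
\end{tabular}
\end{center}
Let $\K$ be a set of moves of states of $Q$. The relation $\R$ is a \emph{$\K$-simulation from $Q$ to $P$} if $P\Ar{\tau}\Theta$ for some $\Theta$ with $Q\RL\Theta$, and whenever $s\R\Theta$ it answers at $\Theta$ each move of $s$ in $\K$.
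\end{definition}
So a derivation has to be answered with exactly the same probability of divergence.

Answers can be \emph{executed}, as follows. Suppose the state of $P$ has law $\Theta$, and an answer leads to $\Theta'=\sum_jp_j\Theta_j$, where $\Delta=\sum_jp_js_j$ and $s_j\R\Theta_j$. Run the scheduler of the answer. If it stops in $u$, draw the index $j$ with probability $p_j\Theta_j(u)/\Theta'(u)$, and call $s_j$ the \emph{result}. Then $j$ is drawn with overall probability $p_j$, so the result has law $\Delta$. Given $j$, the state of $P$ has law $\Theta_j$.

\begin{theorem}\label{thm:general}
For arbitrary processes $P$ and $Q$ the following are equivalent.
\begin{enumerate}
\item[(a)] $P\rew Q$.
\item[(b)] $\CTD(C[P])\supseteq\CTD(C[Q])$ for each context $C$.
\item[(c)] For each countable set $\K$ of moves there is a $\K$-simulation from $Q$ to $P$.
\end{enumerate}
\end{theorem}

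\begin{proof}
``(c) $\Rightarrow$ (a), (b)'': Let $C$ be a context and $\sigma$ a complete scheduler of $C[Q]$. It suffices to find a complete scheduler of $C[P]$ under which the path of $C$ has the same law.

A \emph{checkpoint} is a finite path of $C[Q]$, of positive probability under $\sigma$, that has no transitions or whose last transition involves $C$. Let the checkpoint $h$ end in $(t,s)$. From there $\sigma$ performs $\tau$-transitions of $Q$, possibly forever, until it selects a transition involving $C$ or stops. An \emph{exit} of $h$ consists of the path at that moment and the decision taken. Let $\Delta_h(s')$ be the probability, given $h$, of an exit at which $Q$ is in state $s'$. Then $s\To\Delta_h$.

Let $\K$ contain these derivations and the visible transitions of $Q$ used in exits of positive probability. For each such exit that stops in a state $(t,s')$, add the move $(s',X_t)$, where $X_t$ is the set of inputs of transitions of $t$. As $\sigma$ is complete, $t$ has no autonomous transition and $s'$ indeed refuses $X_t$. The set $\K$ is countable. Let $\R$ be a $\K$-simulation, and fix its answers.

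The scheduler of $C[P]$ keeps a \emph{record}, consisting of a simulated path of $C[Q]$ and all indices drawn so far. It works in rounds, with the following invariant.
\begin{quote}
The simulated path is a checkpoint $h$, ending in $(t,s)$, and the context is in state $t$. The record determines a $\Theta$ with $s\R\Theta$. Given the record, the state of $P$ has law $\Theta$.
\end{quote}
The invariant is established by executing $P\Ar{\tau}\Theta$, where $Q\RL\Theta$. A round starts by executing the answer to $s\To\Delta_h$. With probability $1-|\Delta_h|$ this takes forever, and the path of $C$ ends here, as it does under $\sigma$. Otherwise there is a result $s'$, and the state of $P$ has a law $\Theta_j$ with $s'\R\Theta_j$. Draw an exit of $h$ from its conditional law given $s'$. This draw does not affect the law of the state of $P$.

Case 1: The exit selects an autonomous transition of $C$. Perform it, and extend the simulated path with the outcome. That outcome is independent of the state of $P$.

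Case 2: The exit synchronises $t\ar{a,o}\Gamma$ with $s'\ar{a}\Delta$. Execute the answer to $s'\ar{a}\Delta$ at $\Theta_j$, synchronising its single visible transition with $t\ar{a,o}\Gamma$. The answer ignores the new state $t'$ of the context. So $t'$ and the result $s''$ have the joint law $\Gamma\times\Delta$. Extend the simulated path to $(t',s'')$.

Case 3: The exit stops. Run a derivation showing that $\Theta_j$ may refuse $X_t$. It either diverges or stops in a state $u$ for which $(t,u)$ has no transitions.

Cases 1 and 2 restore the invariant and perform a transition of $C$. Hence the scheduler is complete. Each exit and each next checkpoint is drawn with the same conditional probability as under $\sigma$. So the path of $C$ has the required law.
\medskip

``(a) $\Rightarrow$ (c)'' and ``(b) $\Rightarrow$ (c)'': Let $\K$ be countable. Choose weights $p(k)>0$, for $k\in\K$, with sum below $1$. A \emph{history} is a sequence $h=s_0k_1s_1\cdots k_ns_n$ in which $s_0\in\supp\,Q$, each $k_j\in\K$ is a transition or derivation of $s_{j-1}$, and $s_j$ is in the support of its target. Write $\last(h):=s_n$. There are countably many histories. Choose distinct numbers $r_h\in(0,1)$, distinct visible actions $d_h$, and one more visible action $e$.

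We construct a test $T$. The distribution $\Gamma_h$ gives probability $p(k)$ to a state $\langle h,k\rangle$ for each move $k\in\K$ of $\last(h)$. It divides the remaining probability equally over two states $h^+$ and $h^-$. To \emph{declare} $h$ is to take an autonomous transition with output $d_h$ and target $\Gamma_h$. To \emph{fail} is to take a transition with output $e$ to a state $\mathit{err}$. The transitions of $T$ are these.
\begin{itemize}
\item The initial state can declare each $s\in\supp\,Q$.
\item If $k$ is $s\To\Delta$, then $\langle h,k\rangle$ can declare $hks'$ for each $s'\in\supp\,\Delta$. It can also fail autonomously.
\item If $k$ is $s\ar{a}\Delta$, then $\langle h,k\rangle$ has one transition, with input $a$ and output $\tau$. It leads to a state that can declare $hks'$ for each $s'\in\supp\,\Delta$.
\item If $k$ is $(s,X)$, then $\langle h,k\rangle$ can fail on each input from $X$.
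\end{itemize}
The states $h^+$, $h^-$ and $\mathit{err}$ have no transitions. They carry the rewards $r_h$, $-r_h$ and $1$. All other rewards are $0$.

Consider the scheduler $\sigma$ of $T[Q]$ that first declares the initial state of $Q$. In $\langle h,k\rangle$ it lets $Q$ perform the move $k$ and declares the state reached, if any. If $k$ is a refusal then no transition is enabled. In $h^\pm$ it performs $\tau$-transitions of $Q$ for as long as possible. This scheduler is complete and never fails. It declares $h$ with probability $q_h>0$, where
\[
q_s=Q(s)\qquad\mbox{and}\qquad q_{hks'}=q_h\,p(k)\,\Delta(s')\quad\mbox{for $\Delta$ the target of $k$.}
\]

We claim that some complete scheduler $\sigma'$ of $T[P]$ also fails with probability $0$ and declares each $h$ with probability $q_h$. Under (b) this is immediate, since failures and declarations are visible in the trace. Under (a), let $\mu$ be the law of the reward under $\sigma$, and take $\sigma'$ with a law $\nu\le\mu$. As $\mu([1,\infty])=0$, the scheduler $\sigma'$ fails with probability $0$. Since $h^+$ and $h^-$ are always equally likely, both laws are symmetric on $[-1,1]$ and have mean $0$. The difference of the means is the integral of the nonnegative difference of the tails, so $\nu=\mu$. The mass at $r_h$ is $\Gamma_h(h^+)$ times the probability of declaring $h$. This proves the claim.

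Let $\Theta_h$ be the law under $\sigma'$ of the state of $P$ when $h$ is declared, given that this happens. Let $\R$ consist of the pairs $(\last(h),\Theta_h)$. The run of $P$ up to the first declaration shows that $P\Ar{\tau}\sum_sQ(s)\Theta_s$.

Now let $k\in\K$ be a move of $\last(h)$, and condition on the test entering $\langle h,k\rangle$. The draw from $\Gamma_h$ is independent of the state of $P$, so at that moment this state has law $\Theta_h$. If $k$ has target $\Delta$, then $hks'$ is declared next with conditional probability $\Delta(s')$, and $P$ is then distributed as $\Theta_{hks'}$. Put $\Theta':=\sum_{s'}\Delta(s')\Theta_{hks'}$, so that $\Delta\RL\Theta'$.

Case 1: $k$ is a transition with label $a$. Then $|\Delta|=1$, so almost surely a declaration follows. Up to that moment $P$ performs a path with trace $a$. Thus $\Theta_h\Ar{a}\Theta'$.

Case 2: $k$ is a derivation. Until the next declaration $P$ performs only $\tau$-transitions. If no declaration follows, the test almost surely stays in $\langle h,k\rangle$. That state has an autonomous transition, so $\sigma'$ cannot stop, and $P$ diverges. Thus $\Theta_h\To\Theta'$.

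Case 3: $k$ is a refusal of $X$. Almost surely the test stays in $\langle h,k\rangle$. By completeness $P$ diverges or stops in a state refusing $X$. Thus $\Theta_h$ may refuse $X$.
\end{proof}

Contexts are closed under composition. They include parallel composition with a fixed process, restriction, hiding and renaming. Conversely, each context $C$ is definable with the relational renaming, parallel composition and hiding of CSP. To this end, treat the labels $(i,o)$ as actions and rename each action $a$ of $P$ into all $(a,o)$. Synchronise with $C$ on these actions, and rename $(i,o)$ into $o$, hiding it if $o=\tau$. So clause (b) yields the following.

\begin{corollary}
$\rew$ is the coarsest precongruence for parallel composition, hiding and relational renaming that preserves all probabilistic linear time properties.
\end{corollary}

\section{Reward simulations}

Even a countable process may have uncountably many derivations. This section shows that for finitely branching specifications they need not be considered.

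\begin{definition}
A \emph{reward simulation from $Q$ to $P$} is a relation $\R$ such that $P\Ar{\tau}\Theta$ for some $\Theta$ with $Q\RL\Theta$, and whenever $s\R\Theta$:
\begin{enumerate}
\item[(1)] if $s\ar{\alpha}\Delta$ with $\alpha\in\Act$, then $\Theta\Ar{\alpha}\Theta'$ for some $\Theta'$ with $\Delta\RL\Theta'$;
\item[(2)] if $s$ refuses $X$, then $\Theta$ may refuse $X$;
\item[(3)] $\dv(s)\le\dv(\Theta)$.
\end{enumerate}
\end{definition}

Say that $P$ \emph{attains divergence} if each state $u$ with $\dv(u)=1$ has a derivative of mass $0$. Nonprobabilistic processes have this property. So do finitely branching ones, by the next lemma with $G=\emptyset$.

\begin{lemma}\label{lem:attain}
Let each state of $P$ have finitely many $\tau$-transitions, and let $G$ be a set of states. If $\Theta$ has derivatives with arbitrarily small mass outside $G$, then it has a derivative with support in $G$.
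\end{lemma}
\begin{proof}
Let $m(u)$ be the infimum of the mass outside $G$ over the derivatives of $u$. Then $m$ vanishes on $\supp\,\Theta$. Suppose $m(u)=0$ and $u\notin G$. Stopping in $u$ contributes mass $1$. Conditioning on the first step therefore shows that one of the finitely many transitions $u\ar{\tau}\Theta'$ has $\sum_{u'}\Theta'(u')m(u')=0$. So $m$ vanishes on $\supp\,\Theta'$. Keep selecting such transitions, and stop on reaching $G$.
\end{proof}

\begin{lemma}\label{lem:derive}
Let $P$ attain divergence and let $\R$ be a reward simulation from $Q$ to $P$. If $s\R\Theta$ and $s\To\Delta$, then $\Theta\To\Theta'$ for some $\Theta'$ with $\Delta\RL\Theta'$.
\end{lemma}
\begin{proof}
Let $\kappa$ be a scheduler for $s\To\Delta$. Start $P$ in $\Theta$ and simulate $\kappa$ one step at a time. Whenever $\kappa$ selects a transition, execute its answer from clause (1), and take the result as the next simulated state. When $\kappa$ stops, stop. As before, keep a record of the simulated path and the indices drawn.

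The simulated path has the law given by $\kappa$. Let $E_n$ be the event that it has at least $n$ transitions, and let $D:=\bigcap_nE_n$. On $E_n$, let $s_n$ be the simulated state and $U_n$ the state of $P$ after $n$ steps. Given the record up to that point, $U_n$ has a law $\Theta_n$ with $s_n\R\Theta_n$. Summing over the records at which $\kappa$ stops, the procedure stops in a subdistribution $\Theta'$ with $\Delta\RL\Theta'$.

This is not yet a derivation, because an answer to a $\tau$-transition may be empty. So there may be an event $I\subseteq D$ on which the simulation runs forever, while $P$ performs finitely many transitions and then rests in a state $U_\infty$.

Given the record after $n$ steps, $D$ has probability at most $\dv(s_n)$. By clause (3) this is at most $\dv(\Theta_n)$, the conditional expectation of $\dv(U_n)$. Hence $\Pr(D)\le\mathbb{E}[1_{E_n}\dv(U_n)]$, and
\[
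\mathbb{E}\big[1_{E_n}(1-\dv(U_n))\big]\;\le\;\Pr(E_n)-\Pr(D)\;\longrightarrow\;0 .
\]
On $I$ one has $U_n=U_\infty$ for all large $n$. By Fatou's lemma, $\dv(U_\infty)=1$ almost surely on $I$.

After a finite path of $P$, the procedure either performs a further transition, or stops, or rests forever. Define a scheduler that chooses among these alternatives with their conditional probabilities given the path. If resting has positive probability, the last state has divergence value $1$. In that case the scheduler switches to one that almost surely never stops, which exists since $P$ attains divergence. This leaves the stopping probabilities unchanged, so $\Theta\To\Theta'$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $Q$ be countable, and let $P$ be finitely branching or, more generally, attain divergence. Then $P\rew Q$ iff there is a reward simulation from $Q$ to $P$. The ``if'' direction holds for arbitrary $Q$.
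\end{theorem}
\begin{proof}
``If'': By Lemma~\ref{lem:derive} a reward simulation answers all moves. Apply Theorem~\ref{thm:general}.

``Only if'': Let $\K$ contain all transitions of $Q$, with $\tau$-transitions regarded as derivations. For each state without $\tau$-transitions, add the refusal of the largest set it refuses. For each state $s$, add a sequence of derivations $s\To\Delta_n$ with $1-|\Delta_n|\to\dv(s)$. This set is countable, so Theorem~\ref{thm:general} provides a $\K$-simulation $\R$. Clauses (1) and (2) are immediate. If $s\R\Theta$ then $\Theta$ has a derivative of mass $|\Delta_n|$, so $\dv(\Theta)\ge1-|\Delta_n|$. This gives clause (3).
\end{proof}

\section{Failure of the simulation property under infinite branching}

In Theorem~\ref{thm:general} the simulation may depend on $\K$. This dependence cannot be removed, even for countable processes.

\begin{theorem}\label{thm:counter}
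There are countable processes $P$ and $Q$, and a transition $Q\ar{a}q_1$, such that $P\rew Q$, yet no $\Theta$ with $P\Ar{a}\Theta$ satisfies $\Theta\rew q_1$. Here $Q$ is finitely branching, and only one state of $P$ has infinitely many transitions.
\end{theorem}

\begin{proof}
Let $i,n\ge1$ and $1\le m\le i$. Put $\lambda_i:=2^{-i-1}$ and $\rho_i:=\frac12+2^{-i}$. Then $\rho_1=1$ and $\rho_i=\lambda_i+\rho_{i+1}$. Both processes have states $b_{i,m}$, each of which performs a visible action of its own, also called $b_{i,m}$, and then deadlocks. The state $\Omega$ has only a $\tau$-loop.

The process $Q$ starts in $q_0$, and has the transitions
\[
q_0\ar{a}q_1,\qquad q_i\ar{\tau}(\lambda_i\,b_{i,m}+\rho_{i+1}\,q_{i+1})/\rho_i .
\]
The process $P$ starts in $\frac12f_0+\sum_i\lambda_if_i$, and has the transitions
\[
\begin{array}{l}
f_0\ar{a}B,\qquad f_i\ar{a}u_{i,m},\qquad u_{i,m}\ar{\tau}w_i,\qquad u_{i,m}\ar{\tau}\frac12\Omega+\frac12b_{i,m},\qquad w_i\ar{\tau}b_{i,m},\\[1ex]
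B\ar{\tau}\big(1-\frac{2^{1-n}}{n}\big)\,\Omega+\sum_{i\ge n}\frac{2\lambda_i}{n}\,w_i .
\end{array}
\]
A \emph{profile} is a sequence $\xi$ of distributions $\xi_i$ on $\{1,\dots,i\}$. For profiles $\theta,\xi$ and $1\le j\le N\le\infty$, with $j$ finite, let
\[
\Theta^\theta_j:=\frac1{\rho_j}\Big(\tfrac12B+\sum_{i\ge j}\sum_m\lambda_i\theta_i(m)\,u_{i,m}\Big),\qquad
\Delta^\xi_{j,N}:=\frac1{\rho_j}\Big(\sum_{j\le i<N}\sum_m\lambda_i\xi_i(m)\,b_{i,m}+\rho_Nq_N\Big).
\]
The summand $\rho_Nq_N$ is omitted if $N=\infty$.

Each derivative of $q_j$ is a convex combination $\sum_Nz_N\Delta^\xi_{j,N}$ for a single profile $\xi$. To see this, write the probability of reaching $q_i$ as $y_i\rho_i/\rho_j$. The probability of leaving $q_i$ is then $y_{i+1}\rho_i/\rho_j$. Let $\xi_i$ be the conditional law of the $m$ chosen there, and put $z_i:=y_i-y_{i+1}$ and $z_\infty:=\lim y_i$.
\medskip

``$P\rew Q$'': Let $\K$ be countable. Let the list $\xi^1,\xi^2,\dots$ contain a profile for each derivation in $\K$ from a state $q_j$ with $j\ge1$. Put $\theta:=\sum_l2^{-l}\xi^l$. Let $\R$ relate $q_0$ to $P$, each $q_j$ with $j\ge1$ to $\Theta^\theta_j$, and each remaining state to itself. The moves of $q_0$ are answered, because $P\Ar{a}\Theta^\theta_1$ and all $f_i$ offer just $a$. The states $q_j$ with $j\ge1$ have only derivations as moves. By taking convex combinations, it suffices to answer $q_j\To\Delta^\xi_{j,N}$ at $\Theta^\theta_j$, where $\theta\ge\varepsilon\xi$ for some $\varepsilon>0$. All masses below are multiplied by $\rho_j$.

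Case 1: $N$ is finite. For $j\le i<N$, send the mass $\lambda_i$ on the states $u_{i,m}$ to $w_i$, and from there to the $b_{i,m}$ according to $\xi_i$. Stop everywhere else. The mass that did not move is $\rho_N\Theta^\theta_N$, as required.

Case 2: $N=\infty$. Choose $n\ge\max(j,2/\varepsilon)$, and treat each $i<n$ as in Case 1. Let $B$ take its $n$-th transition, which sends $\lambda_i/n$ to $w_i$ for each $i\ge n$. For these $i$, let a mass $2\lambda_i\xi_i(m)/n$ of $u_{i,m}$ take the transition involving $\Omega$. This much is available, since $2\xi_i(m)/n\le\theta_i(m)$. Send the rest to $w_i$, which thus receives $\lambda_i(1-1/n)$ in total, and distribute that according to $\xi_i$. Now $b_{i,m}$ receives $\lambda_i\xi_i(m)(1-1/n)+\lambda_i\xi_i(m)/n=\lambda_i\xi_i(m)$. Never stop in $\Omega$. This shows $\Theta^\theta_j\To\Delta^\xi_{j,\infty}$.

So $\R$ is a $\K$-simulation, and Theorem~\ref{thm:general} applies.
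\medskip

``No $\Theta$ exists'': Suppose $P\Ar{a}\Theta$ and $\Theta\rew q_1$. Then $\Theta^\theta_1\Ar{\tau}\Theta$ for some profile $\theta$. Choose $m_i$ with $\theta_i(m_i)\le1/i$. By always selecting $m_i$, the process $q_1$ has a complete trace distribution that gives probability $\lambda_i$ to $b_{i,m_i}$ and $\frac12$ to the empty trace. By Theorem~\ref{thm:general}, applied with the identity context, $\Theta$ has this trace distribution too. Hence so has $\Theta^\theta_1$, under some complete scheduler.

For some $n$, that scheduler selects the $n$-th transition of $B$ with a probability $y>0$. So $B$ sends at least $y\lambda_i/n$ to $w_i$ for each $i\ge n$. For $m\ne m_i$ it never takes the transition from $u_{i,m}$ involving $\Omega$, as that could produce the trace $b_{i,m}$. So of the mass $\lambda_i$ on the states $u_{i,m}$, at most $\lambda_i/(2i)$ reaches $\Omega$. Hence one of the actions $b_{i,1},\dots,b_{i,i}$ occurs with probability at least $\lambda_i(1+y/n-1/(2i))$. For large $i$ this exceeds $\lambda_i$, a contradiction.
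\end{proof}

Thus no choice of a clause for divergence turns $\rew$ into a simulation of this kind on all countable processes. The distribution with which $P$ answers $a$ has to depend on the test.

\section{Expected rewards and conditional liveness}\label{sec:expected}

Call a test \emph{terminal} if its rewards lie in $[-1,1]$ and vanish on all states that have a transition. Let $\mathit{exp}(T,P)$ be the infimum of the expected reward over the complete schedulers of $T[P]$. The \emph{real-reward must-testing preorder} of \cite{DGHM14} requires $\mathit{exp}(T,P)\le\mathit{exp}(T,Q)$ for all terminal tests $T$. There the rewards sit on success states, whose transitions can be deleted without affecting the outcomes.

Fix two visible actions $c$ and $g$. A trace is a \emph{violation} if it contains an occurrence of $c$ that is not followed by a $g$. Let $v(C,P)$ be the supremum of the probability of a violation over the complete schedulers of $C[P]$.

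A process is \emph{image-finite} if its initial distribution and all targets have finite support, and each state has finitely many $\alpha$-transitions for each $\alpha\in\Act$ and reaches finitely many states by $\tau$-transitions. Finite processes are image-finite.

\begin{theorem}\label{thm:expected}
Let $P$ be image-finite and $Q$ arbitrary. The following are equivalent.
\begin{enumerate}
\item[(a)] $P\rew Q$.
\item[(b)] There is a reward simulation from $Q$ to $P$.
\item[(c)] $\mathit{exp}(T,P)\le\mathit{exp}(T,Q)$ for each finite acyclic terminal test $T$.
\item[(d)] $v(C,P)\ge v(C,Q)$ for each finite acyclic context $C$.
\end{enumerate}
In particular, they are equivalent to the real-reward must-testing preorder.
\end{theorem}

We use one known fact \cite{EKVY08}. In a finite Markov decision process with absorbing target states $1,\dots,n$, consider the vectors $x\in[0,1]^n$ for which one scheduler reaches each target $j$ with probability at least $x_j$. These vectors form a compact convex set.

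\begin{proof}
Lemma~\ref{lem:attain} and Theorem~\ref{thm:local} give (b) $\Rightarrow$ (a). Theorem~\ref{thm:general} gives (a) $\Rightarrow$ (d). Stochastic dominance implies the order of the expectations, so (a) implies the real-reward preorder, which implies (c). It remains to derive (b) from (c), and from (d).

\emph{Probes} are the finite acyclic contexts generated as follows.
\begin{itemize}
\item The probe $\mathbf 0$ has no transitions. The probes $c$ and $cg$ output these sequences autonomously, and halt.
\item For finite $X\subseteq A$, the probe $cX$ outputs $c$ autonomously. It then accepts one input from $X$, with output $g$, and halts.
\item A finite convex combination of probes is a probe. It is their disjoint union with the combined initial distribution.
\item For a finite family $\vec C$ of probes, $\tau\langle\vec C\rangle$ has a new initial state, with an autonomous transition to each member of $\vec C$. The probe $a\langle\vec C\rangle$ precedes this by one transition with input $a$. The new transitions have output $\tau$.
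\end{itemize}
A scheduler may depend on the initial state, so $v$ is affine in both arguments.

We first show that $v(C,P)\ge v(C,Q)$ for each probe $C$. Under (d) this is given. Under (c), turn $C$ into a terminal test $T$. Replace the target $t$ of each transition with output $c$ by $\frac12t+\frac12\bot$, where $\bot$ is a new state with reward $-1$. Let each transition with output $g$ lead to a new state with reward $1$. The new states have no transitions. A scheduler for $C$ corresponds to a scheduler for $T$ that acts in the same way as long as $\bot$ is avoided, and conversely. The expected reward is $-\frac12\Pr(c)+\frac12\Pr(g)$, with the probabilities taken for $C$. So $\mathit{exp}(T,\cdot)=-\frac12v(C,\cdot)$, and the inequality follows.

Let $s\R\Theta$ if $\Theta$ has finite support and $v(C,s)\le v(C,\Theta)$ for each probe $C$. We check that this is a reward simulation. Clause (3) holds because $v(cg,\cdot)=\dv(\cdot)$.

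For clause (2), let $s$ refuse $X$. Finitely many states are reachable from $\Theta$ by $\tau$-transitions. So there is a finite $Y\subseteq X$ such that any of them that refuses $Y$ also refuses $X$. As $v(cY,s)=1$, also $v(cY,\Theta)=1$. Cut off a complete scheduler of $cY[\Theta]$ just before it outputs $g$. This gives a derivative of $\Theta$ whose mass on states not refusing $X$ is at most the probability of $g$. That probability can be made arbitrarily small. By Lemma~\ref{lem:attain}, $\Theta$ may refuse $X$.

For clause (1), let $s\R\Theta$ and $s\ar{\alpha}\Delta$. Consider families $\vec C=(C_j)_{j\in\supp\,\Delta}$ of probes in which all but finitely many members are $\mathbf 0$; these members are left out of $\alpha\langle\vec C\rangle$. The state $s$ can take its transition, after which the probe can enter $C_j$ if the outcome is $j$. Hence
\begin{equation}\label{eq:hyp}
\sum_j\Delta(j)\,v(C_j,j)\;\le\;v(\alpha\langle\vec C\rangle,\Theta).
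\end{equation}
The same inequality holds for $\Delta=Q$, $\Theta=P$ and $\alpha=\tau$. So both clause (1) and the initial condition follow once we derive from (\ref{eq:hyp}) that $\Theta\Ar{\alpha}\Theta'$ with $\Delta\RL\Theta'$.

Call a path \emph{fitting} if its trace is $\alpha$, or empty in case $\alpha=\tau$. Let $F$ be the finite set of states reachable from $\Theta$ by fitting paths. Let $Z$ be the set of $\Theta'\in[0,1]^F$ for which some scheduler, started in $\Theta$, stops in each $u$ after a fitting path with probability at least $\Theta'(u)$. The set $Z$ is compact and convex. This is the fact quoted above, applied to the states before and after $\alpha$, with a target for stopping in each $u\in F$.

Let $\mathcal X$ be the set of families $\Xi=(\Xi_j)_{j\in\supp\,\Delta}$ in $[0,1]^F$ all of whose finite partial sums lie in $Z$. It is convex, and compact in the product topology. Put
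\[
\varphi(\Xi,\vec C):=\sum_j\Big(\sum_u\Xi_j(u)\,v(C_j,u)-\Delta(j)\,v(C_j,j)\Big).
\]
This function is continuous in $\Xi$ and affine in both arguments.

Given a complete scheduler of $\alpha\langle\vec C\rangle[\Theta]$, let $\Xi_j(u)$ be the probability that the probe enters $C_j$ while $P$ is in state $u$. Then $\Xi\in\mathcal X$, and a violation has probability at most $\sum_{j,u}\Xi_j(u)v(C_j,u)$. By (\ref{eq:hyp}) and compactness, each $\vec C$ thus admits a $\Xi\in\mathcal X$ with $\varphi(\Xi,\vec C)\ge0$.

Finitely many families $\vec C^1,\dots,\vec C^n$ admit a common $\Xi$. Otherwise the compact convex set $\{(\varphi(\Xi,\vec C^l))_l\mid\Xi\in\mathcal X\}$ misses the nonnegative orthant. A separating hyperplane then gives a probability vector $y$ with $\varphi(\Xi,\sum_ly_l\vec C^l)<0$ for all $\Xi$, contradicting the previous paragraph. By compactness, one $\Xi$ serves all families.

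Taking families with one member other than $\mathbf 0$ yields
\[
\sum_u\Xi_j(u)\,v(C,u)\;\ge\;\Delta(j)\,v(C,j)\qquad\mbox{for each $j$ and each probe $C$.}
\]
For the probe $c$ this says $|\Xi_j|\ge\Delta(j)$. Since $\sum_j|\Xi_j|\le1$, equality holds for each $j$. Therefore $j\R\Xi_j/\Delta(j)$. The sum $\Theta':=\sum_j\Xi_j$ lies in $Z$ and has mass $1$. So $\Theta\Ar{\alpha}\Theta'$ and $\Delta\RL\Theta'$.
\end{proof}

\begin{example}
Finite branching of $P$ does not suffice for Theorem~\ref{thm:expected}. Let $P$ start in $u_0$, with $u_n\ar{\tau}u_{n+1}$ and $u_n\ar{\tau}a^n.\mathbf 0$. Let $Q$ perform $a$ forever. A context whose paths have length at most $n$ cannot tell $Q$ from $a^n.\mathbf 0$, so (c) and (d) hold. But $a^\infty$ is not a trace of $P$, so (a) fails.
\end{example}

\section{Almost-sure properties}

Randomised algorithms are often only required to be correct with probability $1$. A set $\Phi$ of traces over a finite set of actions is \emph{$\omega$-regular} if its finite traces form a regular language and its infinite traces an $\omega$-regular one. This covers linear time temporal logic. A process satisfies $\Phi$ \emph{almost surely} if its trace is in $\Phi$ with probability $1$ under each complete scheduler.

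\begin{definition}
For finite processes, $P\as Q$ if for each finite context $C$ and each $\omega$-regular $\Phi$ over its outputs, $C[Q]$ satisfies $\Phi$ almost surely whenever $C[P]$ does.
\end{definition}
This is the coarsest precongruence for finite contexts that preserves almost-sure $\omega$-regular properties. By Theorem~\ref{thm:general} it is implied by $\rew$.

\begin{theorem}\label{thm:as}
Deciding whether $P\as Q$ is EXPTIME-complete.
\end{theorem}

The proof uses three known results.
\begin{itemize}
\item An \emph{end component} of a finite process is a nonempty set of transitions that is strongly connected and contains a transition of each state in the support of its targets. Under any scheduler, the transitions that an infinite run takes infinitely often almost surely form an end component. Choosing uniformly within an end component almost surely takes all its transitions infinitely often \cite{dA97}.
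\item Nonemptiness of alternating parity automata on Kripke structures is decidable in exponential time. These automata may move without leaving the current node, and are complemented by dualisation. They are equivalent to the modal $\mu$-calculus, so a nonempty one accepts a finite structure \cite{Wil01}.
\item Deciding the winner of a safety game with imperfect information is EXPTIME-complete \cite{Rei84,BD08}.
\end{itemize}

\begin{proof}
``Normal form'': Call a finite context \emph{flagged} if it has one initial state and all its outputs are among four visible actions $(x,y)\in\{0,1\}^2$. A trace is \emph{bad} if it has infinitely many letters with $x=1$, or is finite and ends in a letter with $y=1$. A process \emph{can go wrong} if some complete scheduler gives a bad trace with positive probability. We claim that $P\not\as Q$ iff there is a flagged $T$ such that $T[Q]$ can go wrong and $T[P]$ cannot. The ``if'' direction holds because badness is $\omega$-regular.

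Conversely, let $C$ and $\Phi$ be given. Consider the sequences of transitions of $C$ whose trace is outside $\Phi$. The finite ones are recognised by a deterministic finite automaton. The infinite ones are recognised by a deterministic parity automaton, which accepts if the highest priority occurring infinitely often is odd. Let $T$ be the product of $C$ with both automata, preceded by one autonomous transition to its initial distribution. The flag $y$ tells whether the finite automaton accepts after the transition.

In addition $T$ has a \emph{mode}, initially ``waiting''. Each transition in this mode comes in several copies: one keeps waiting, and the others enter mode $k$, for each odd priority $k$. In mode $k$, transitions of priority $k$ have $x=1$, and a higher priority leads to a mode ``off'' that is never left. All other transitions have $x=0$.

For any process $R$, a bad run of $T[R]$ projects to a run of $C[R]$ that violates $\Phi$, and complete schedulers project to complete schedulers. Conversely, suppose $C[R]$ violates $\Phi$ with positive probability. If this happens with a finite path of $C$, the flag $y$ detects it. Otherwise there are $n$ and an odd $k$ such that, with positive probability, priority $k$ occurs infinitely often and no higher priority occurs after the $n$-th transition of $C$. Entering mode $k$ at that transition shows that $T[R]$ can go wrong. This proves the claim.
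\medskip

``Upper bound'': Let $R$ be a finite process. Let $W$ be the set of states of $T[R]$ given by
\[
\nu X.\,\mu Y.\;\{z\mid z\mbox{ has a transition with all successors in $X$, and with $x=1$ or a successor in $Y$}\}.
\]
Each end component with a transition flagged $x=1$ has its states in $W$. From $W$, selecting transitions that witness membership at the earliest stage of the inner fixed point almost surely gives $x=1$ infinitely often. Hence $T[R]$ can go wrong iff one of the following is reachable:
\begin{itemize}
\item a state in $W$; or
\item by a path whose last output has $y=1$, a state $(t,u)$ that has no transitions or has $\dv(u)>0$.
\end{itemize}
The states with $\dv(u)>0$ are computable in polynomial time. They are the ones that can reach, by $\tau$-transitions, an end component consisting of $\tau$-transitions. Only the supports of the distributions matter in these conditions.

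Represent $T$ as a Kripke structure, with a node for each state and each transition. Edges lead from a state to its transitions, and from a transition to the support of its target. A transition node carries its input and its flags $x,y$ as propositions. Transitions with an input that occurs in neither $P$ nor $Q$ are dropped. Conversely, each finite rooted Kripke structure defines a flagged context on its nodes. For each edge from $t$ to a node $e$ with a successor, and each input true at $e$, give $t$ a transition with that input, with the flags of $e$, and with the uniform distribution on the successors of $e$ as target.

Write $\langle i\rangle\psi$ for $\Diamond(i\wedge\Diamond\mathit{true}\wedge\psi)$. A \emph{step} of a state $u$ of $R$ is the pair $(\bullet,\{u\})$, or a pair $(a,\supp\,\Theta)$ with $u\ar{a}\Theta$ and $a\in A$. Below, $(i,U)$ ranges over the steps of $u$, the set $V$ over the supports of its $\tau$-transitions, and $\beta$ over $\{0,1\}$. Consider the equations
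\begin{align*}
X_u&=Y_u,\\
Y_u&=\bigvee_V\Big(\bigwedge_{w\in V}X_w\wedge\bigvee_{w\in V}Y_w\Big)\;\vee\;\bigvee_{(i,U)}\langle i\rangle\Big(\Box\bigwedge_{w\in U}X_w\wedge\Big(x\vee\Diamond\bigvee_{w\in U}Y_w\Big)\Big),\\
Z_{u,\beta}&=X_u\vee H_{u,\beta}\vee\bigvee_V\bigvee_{w\in V}Z_{w,\beta}\;\vee\;\bigvee_{(i,U)}\bigvee_{w\in U}\langle i\rangle\big((y\wedge\Diamond Z_{w,1})\vee(\neg y\wedge\Diamond Z_{w,0})\big).
\end{align*}
Here $H_{u,0}$ is false. The formula $H_{u,1}$ is true if $\dv(u)>0$, is $\bigwedge_{(i,U)}\neg\langle i\rangle\mathit{true}$ if $u$ has no $\tau$-transition, and is false otherwise.

Take the least fixed point for $Y$ inside the greatest fixed point for $X$, and then the least fixed point for $Z$. Now $X_u$ holds at $t$ iff $(t,u)\in W$, and $Z_{u,\beta}$ expresses the reachability condition above, with $\beta$ the last flag $y$. So $\psi_R:=\bigvee_{u\in\supp\,R}Z_{u,0}$ holds at the root iff $T[R]$ can go wrong.

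These equations are an alternating parity automaton of size polynomial in $R$. Give $X$ priority $2$, give $Y$ and $Z$ priority $1$, and give the other subexpressions priority $0$; a branch accepts if its highest recurring priority is even. By the claim, $P\not\as Q$ iff $\psi_Q\wedge\neg\psi_P$ has a finite model. This is decidable in exponential time.
\medskip

``Lower bound'': A safety game with imperfect information can be presented as a nondeterministic finite automaton over an alphabet $I\times O$. We may assume that its transition relation is total, that its initial state $n_0$ is not accepting, and that $I$ and $O$ are disjoint. In each round the player picks an $i\in I$, and then the opponent picks an $o\in O$. The player wins if no prefix of the resulting word is accepted. By the subset construction, either the player has a winning strategy with finite memory, or the opponent can force acceptance in finitely many rounds.

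Let $\#$ be a new action. The process $Q$ starts in $q$. For each $i\in I$ it has an $i$-transition from $q$ to the uniform distribution on the states $q_o$, where $o\in O\cup\{\#\}$. Moreover, $q_o\ar{o}q$.

The process $P$ contains $Q$, and starts in $n_0$. All accepting states of the automaton are identified with $q$. For the other states $n$ it has the transitions
\[
n\ar{i}\tfrac12(n,i)+\tfrac12\mathbf 0,\qquad (n,i)\ar{\#}n_0,\qquad (n,i)\ar{o}n'\quad\mbox{for each $(i,o)$-successor $n'$ of $n$.}
\]
Here $\mathbf 0$ has no transitions. We show that $P\not\as Q$ iff the player wins.

Case 1: The player wins. Let $C$ accept as input the $i$ prescribed by a winning strategy with finite memory, then any $o\in O\cup\{\#\}$, and so on. It restarts the strategy after each $\#$, and all its outputs are visible. In $C[P]$ the state $q$ is never reached, so each round ends in $\mathbf 0$ with probability $\frac12$. Thus the trace is almost surely finite. Each complete trace of $C[Q]$ is infinite.

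Case 2: The opponent wins. Let $T$ be flagged and suppose $T[Q]$ can go wrong. Any finite path of $T[Q]$ can be followed by $T[P]$, with the same path of $T$. We can moreover let $P$ end in a state that enables no more actions than the last state of $Q$, using $\mathbf 0$ if needed. As $Q$ has no $\tau$-transitions, this settles the case of a finite bad trace.

Otherwise $T[Q]$ has a reachable end component $E$ with a transition flagged $x=1$. If all transitions in $E$ are autonomous, $T[P]$ follows a path to $E$ and then performs the same transitions of $T$. If not, $E$ contains a synchronisation on some $i$, hence a state with second component $q_\#$, and hence a synchronisation on $\#$. Take a path that enters $E$ and ends with such a synchronisation. Following it, $P$ ends in $n_0$ or $q$.

Extend this path within $E$ as follows. Proceed to the next synchronisation, on some $i$. Take the outcome $q_o$, where $o$ is the reply of the opponent's winning strategy, and proceed to the synchronisation on $o$. After finitely many such rounds the automaton accepts. So $P$ can follow the extended path and end in $q$. Hence $T[P]$ reaches a state of $E$ itself, and can go wrong.
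\end{proof}

\section{Related work}

Reward testing originates with Jonsson, Ho-Stuart \& Yi \cite{JHW94}, and outcomes richer than a single number with Segala \cite{Seg96}. Theorem~\ref{thm:general} is a probabilistic counterpart of the characterisation in \cite{vG19}, which builds on Kaivola \& Valmari \cite{KV92}. Inclusions of traces and failures are replaced by simulations, because probabilistic tests observe branching structure. That effect is well known \cite{JY02,DGHM08}.

The closest predecessor of Theorems~\ref{thm:general} and~\ref{thm:local} is the theorem of Lynch, Segala \& Vaandrager \cite{LSV07}, that Segala's trace distribution precongruence \cite{Seg95} coincides with probabilistic forward simulation. There schedulers may stop at any time, so neither deadlock nor divergence is observed and liveness is not preserved. Our test, which selects moves at random and lets the scheduler declare their outcomes, follows the idea of their tester automata. The new ingredients are the treatment of derivations as moves, the symmetric rewards, and Lemma~\ref{lem:derive}. Theorem~\ref{thm:counter} shows that their result does not carry over to complete runs without a hypothesis on $P$.

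Derivations with loss of mass, and failure simulations that use them, are due to Deng et al.\ \cite{DGHM09}, who characterised may and must testing of finite processes with loops. In a failure simulation a diverging specification matches everything. A reward simulation allows this for refusals only. Without divergence the two notions agree, which accounts for the main result of \cite{DGHM14}. The proof of Theorem~\ref{thm:expected} draws on the characteristic tests of \cite{DGHM08} and on the use of separating hyperplanes in \cite{DGMZ07}. The device of splitting a penalty and a reward over a coin toss is taken from an example in \cite{DGHM14}.

Chen, Fu, Long \& Wu \cite{CFLW25} study probabilistic may and fair testing, which abstract from divergence. For nonprobabilistic objects, Attiya \& Enea \cite{AE19} connect forward simulation with the preservation of hyperproperties, and Derrick et al.\ \cite{DDDSW21} add a progress condition to cover infinite behaviour.

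Qualitative equivalences and simulations for Markov decision processes have been characterised by branching time logics \cite{CAFL09,CCD14}. We are not aware of earlier work on the linear time precongruence $\as$. The upper bound in Theorem~\ref{thm:as} adapts the quotienting technique of \cite{LX91,And95}, with the context in the role of the unknown. Viewing contexts as transducers also goes back to \cite{LX91}.

\section{Conclusion}

We characterised reward testing for arbitrary probabilistic processes, and showed that it is the coarsest precongruence preserving their linear time properties. For finitely branching processes it can be verified with a single simulation, which matches transitions and refusals and compares divergence values. For image-finite specifications it is also the precongruence for expected real rewards and for conditional liveness. The almost-sure variant is EXPTIME-complete on finite processes.

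Two matters are not settled here. For specifications that are not image-finite, we have not characterised the coarser preorders that compare only infima of expected rewards, or of probabilities. Furthermore, our precongruence results concern static contexts; choice and recursion would need a separate treatment.

\end{document}
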